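\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-uniqueness of the asymptotic limit\\ in a selection model with space and dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concentration of a population on its fittest trait is described by a Hamilton--Jacobi equation with a constraint, and uniqueness for this equation is what makes it predictive. When individuals disperse and compete locally, the constraint holds at each position. Its Lagrange multiplier, the population size, then depends on space and time.

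We prove that uniqueness fails in this setting. With or without mutations, and for any smooth growth rate with a nonzero selection gradient, there are $C^\infty$ initial data from which a continuum of viscosity solutions emanate. These data are uniformly concave in the trait and arbitrarily close to spatially homogeneous ones. Each solution is a limit of the parabolic Lotka--Volterra equation, for initial phases that converge in $C^2$. Thus neither the population size nor the fittest trait is determined by the limiting initial state.

The proof constructs an inverse cascade, in which successive replacements of the dominant trait amplify an infinitesimal spatial perturbation to a finite size.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting the problem}
\label{sec:pb}

This paper deals with the selection of the fittest trait in a population structured by a phenotypic trait and by space. In a well-mixed population the picture is well established. For small mutations and long times the density concentrates as a Dirac mass. Its motion is encoded in a Hamilton--Jacobi equation with a constraint, and this equation has a unique solution. We ask whether the limit is still determined when individuals move and compete locally.

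Mirrahimi and Perthame \cite{MP} studied a model of tumor growth in which cells stay in place and interact through a diffusing nutrient. They had no a priori compactness for the local population size, and recovered it from uniqueness for the limiting problem at each position. They warned that this method should not be expected to reach other situations, trait-dependent dispersal among them. We take the simplest model in which individuals do move, with a frozen nutrient and a constant dispersal rate:
\begin{equation}\label{eq:n}
\begin{cases}
\e\p_t n_\e-\e^2\p_{yy}n_\e-\sigma\e^2\p_{xx}n_\e=\big[R(x)-\varrho_\e(y,t)\big]n_\e,\qquad y\in\T,\ x\in\R,\ t>0,\\[6pt]
\varrho_\e(y,t)=\displaystyle\int_\R n_\e(y,x,t)\,dx .
\end{cases}
\end{equation}
Here $x$ is the trait, $y\in\T=\R/4\mathbb Z$ is the position, $R$ is the growth rate and $\varrho_\e$ is the local population size. The mutation rate is $\sigma\ge0$; the value $\sigma=0$, as in \cite{MP}, is allowed. The scaling is that of geometric optics, in which dispersal and selection act at the same order. Formally, $u_\e=\e\ln n_\e$ converges to a solution of
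\begin{equation}\label{eq:HJ}
\begin{cases}
\p_t u=|\p_y u|^2+\sigma|\p_x u|^2+R(x)-\varrho(y,t),\qquad u(y,x,0)=u^0(y,x),\\[6pt]
\displaystyle\max_{x\in\R}u(y,x,t)=0\qquad\text{for all }(y,t).
\end{cases}
\end{equation}
Our goal is to show that \eqref{eq:HJ} has many solutions, even for smooth concave data, and that this ambiguity is realized by \eqref{eq:n}.

\medskip
The Hamilton--Jacobi approach to adaptive dynamics was introduced in \cite{DJMP} and justified in \cite{BP,LMP}. Without space, uniqueness for the constrained equation is known for separable growth rates \cite{BP}, for concave data \cite{MR}, and for convex Hamiltonians with a multiplier of bounded variation \cite{CL}.

With space, the rigorous results concern regimes in which the Hamilton--Jacobi equation involves only one of the two variables. In \cite{MP}, and in its extension to mutations \cite{JS}, there is no dispersal and $y$ is a parameter. With mutations of order one, $u$ does not depend on the trait \cite{BM,Tu}. With fast dispersal, it does not depend on the position \cite{PS,LLP}. An equation of type \eqref{eq:HJ}, which keeps both variables, was derived formally in \cite{Betal} for a model related to \cite{CM}. The difficulty of giving it a meaning is discussed in \cite{CHMT}, where the multiplier is bypassed by comparison with explicit potentials. For a few competing species, particular configurations have been solved; see \cite{GL} and the survey \cite{LWY}. We know of no earlier counterexample to uniqueness for \eqref{eq:HJ}.

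\medskip
We assume that $R$ is smooth, bounded with all its derivatives, and that
\begin{equation}\label{as:R}
0<\underline R\le R\le\overline R,\qquad R'(0)>0 .
\end{equation}
(The case $R'(0)<0$ is symmetric.) We fix a spatially homogeneous initial phase $\phi$ with
\begin{equation}\label{as:phi}
\phi\in C^\infty(\R),\qquad \phi(0)=\phi'(0)=0,\qquad 0<\alpha\le-\phi''\le1/\alpha .
\end{equation}
A function $G\in C^\infty(\T\times\R)$ is called {\em admissible} if $G=0$ for $x\le0$ and $\|G\|_{C^2}\le\delta_0$. The small constant $\delta_0$ and the final time $T$ are fixed in Lemma~\ref{lm:est}. For \eqref{eq:n} we take
\begin{equation}\label{as:data}
n^0_\e=\kappa_\e\,e^{u^0_\e/\e},\qquad u_\e^0=\phi+G_\e,\qquad G_\e\text{ admissible},\qquad \kappa_\e=R(0)\Big/\int_\R e^{\phi/\e}dx .
\end{equation}
Thus $u^0_\e$ is uniformly concave in $x$, with maximum $0$ at $x=0$. Functions on $\T$ are viewed as periodic functions on $\R$. We fix $\chi\in C^\infty(\T)$ with $\chi(y)=y$ for $|y|\le1$.

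We use a restrictive notion of solution of \eqref{eq:HJ}, modelled on \cite{CL}. The multiplier $\varrho$ is bounded, lower semicontinuous and nondecreasing in $t$. The phase $u$ is continuous, satisfies the constraint everywhere, and is a viscosity solution in the usual sense for discontinuous Hamiltonians \cite{Ba}. Moreover, $u$ is given by the Lax formula
\begin{equation}\label{eq:Lax}
u(y,x,t)=\sup_{\gamma(t)=y,\ \mathbf x(t)=x}\Big\{u^0\big(\gamma(0),\mathbf x(0)\big)+\int_0^t\Big[R(\mathbf x)-\varrho(\gamma,s)-\frac{\dot\gamma^2}4-\frac{\dot{\mathbf x}^2}{4\sigma}\Big]ds\Big\},
\end{equation}
with $\mathbf x\equiv x$ if $\sigma=0$. All paths in this paper are in $H^1$.

\begin{theorem}[Non-uniqueness]\label{th:1}
Assume \eqref{as:R}--\eqref{as:phi} and let $\sigma\ge0$. For every $k\in\mathbb N$ and $\delta>0$ there is $g\in C^\infty(\R)$, bounded with all its derivatives, with $g=0$ for $x\le0$ and $\|g\|_{C^k}\le\delta$, such that problem \eqref{eq:HJ} with
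$$
u^0(y,x)=\phi(x)+g(x)\chi(y)
$$
has a family of solutions $(u^z,\varrho^z)$, $|z|\le1/4$, on $[0,T]$ with the following properties.

\smallskip\noindent
(i) If $z\ne z'$, then for every $t>0$ the functions $\varrho^z$ and $\varrho^{z'}$ differ on a subset of $\T\times(0,t)$ of positive measure, and $u^z\not\equiv u^{z'}$ on $\T\times\R\times(0,t)$.

\smallskip\noindent
(ii) For each $z$ there are a sequence $\e\to0$ and data \eqref{as:data} with $\|u^0_\e-u^0\|_{C^2}\to0$ such that, with $(u,\varrho)=(u^z,\varrho^z)$,
\begin{equation}\label{eq:conv}
\begin{gathered}
u_\e\to u\ \text{ locally uniformly},\qquad \varrho_\e\to\varrho\ \text{ almost everywhere},\\
n_\e\rightharpoonup\varrho(y,t)\,\delta\big(x-X(y,t)\big)\ \text{ weakly in measures}.
\end{gathered}
\end{equation}
Here, for almost every $(y,t)$, $X$ is the unique maximum point of $u(y,\cdot,t)$ and $\varrho=R(X)$.
\end{theorem}

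By (ii), any notion of solution that contains the limits of \eqref{eq:n} is non-unique, so no additional entropy condition can repair \eqref{eq:HJ}. Alternating between two values of $z$ gives data converging in $C^2$ for which $\varrho_\e$ has no limit, even weakly. If dispersal is removed, the same $u^0$ has a unique solution \cite{BP,CL}. The theorem extends to higher space dimensions by adding dummy variables.

The mechanism is as follows. While the fittest trait runs through traits that share the same spatial profile, $\varrho$ does not depend on $y$. When it crosses a short interval on which the profile changes, the constraint forces $\int\varrho\,dt$ to equal the profile of the newcomer. This profile is then subtracted from those of all other traits. We call such an event a {\em replacement}. A profile of slope $p$ transports perturbations at speed $-2p$. With suitable slopes, the imprints of $N$ replacements add up and multiply a perturbation by $2^{N-O(\sqrt N)}$. Between two such bursts, the term $|\p_yu|^2$ widens the perturbation and prepares the next burst at a larger scale. Infinitely many bursts fit in any interval $(0,t)$, and they bring an infinitesimal perturbation located at $y=z$ to a finite size. A replacement at most doubles the accumulated error, so the amplification is almost optimal. This is what allows $C^\infty$ concave data.

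Constructions with infinitely many steps accumulating at the initial time go back to the counterexamples of Pli\'s and Cohen for linear Cauchy problems \cite[Section~13.6]{Ho}. A nonlinear inverse cascade is used in \cite{CP} for the Navier--Stokes equations. We borrow this general scheme from them.

\medskip
Section~\ref{sec:prel} contains the basic estimates, and Section~\ref{sec:limit} identifies the limits of \eqref{eq:n}. Theorem~\ref{th:1} is deduced in Section~\ref{sec:nonu} from two propositions, whose proofs are postponed to Sections~\ref{sec:repl} and~\ref{sec:cascade}. Open questions are collected in Section~\ref{sec:conclusion}. Constants denoted by $C$ depend only on $R$, $\phi$, $\sigma$ and $\chi$, and $\osc f=\sup f-\inf f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary estimates}
\label{sec:prel}

Since $\varrho_\e$ does not depend on $x$, the variables separate. Let $\Gamma_\e(x,\xi,t)$ be the fundamental solution of $\e\p_t-\sigma\e^2\p_{xx}-R$, and let $w_\e(y,\xi,t)$ solve
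\begin{equation}\label{eq:w}
\e\p_tw_\e=\e^2\p_{yy}w_\e-\varrho_\e w_\e
\end{equation}
with $w_\e(y,\xi,0)=e^{G_\e(y,\xi)/\e}$. Then $n_\e=\kappa_\e\int\Gamma_\e\,e^{\phi(\xi)/\e}w_\e\,d\xi$, where $\xi$ is the trait of the ancestor at time $0$. Since $\Gamma_\e$ is symmetric, $\int\Gamma_\e\,dx=e^{A_\e(\xi,t)/\e}$ with
\begin{equation}\label{eq:A}
\p_tA_\e=\sigma\big(\e\p_{\xi\xi}A_\e+|\p_\xi A_\e|^2\big)+R(\xi),\qquad A_\e(\xi,0)=0 .
\end{equation}
(For $\sigma=0$, $A_\e=tR$.) Setting $B_\e=\phi+A_\e$ and $r_\e=\p_tA_\e$, we obtain
\begin{equation}\label{eq:rho}
\varrho_\e=\kappa_\e\int e^{B_\e/\e}w_\e\,d\xi,\qquad \e\p_t\varrho_\e-\e^2\p_{yy}\varrho_\e=\big(\langle r_\e\rangle-\varrho_\e\big)\varrho_\e ,
\end{equation}
where $\langle r_\e\rangle$ is the mean of $r_\e$ for the weight $e^{B_\e/\e}w_\e\,d\xi$. We write $A$, $B$, $r$ for the corresponding functions at $\e=0$.

\begin{lemma}\label{lm:est}
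There are $T\in(0,1]$ and $\delta_0,x_1,c>0$ such that, for $0<\e\le1$, $0\le t\le T$ and admissible $G$, $G_\e$:

\smallskip\noindent
(i) $A_\e$ is bounded in every $C^k$ and converges to $A$ locally in $C^k$, and $\underline R\le r_\e\le\overline R$;

\smallskip\noindent
(ii) $\p_{\xi\xi}(B+G)\le-\alpha/2$, and $B(\xi,t)\ge\max B(\cdot,t)-2\delta_0$ implies $|\xi|<x_1$;

\smallskip\noindent
(iii) $\p_\xi r\ge c$ and $\p_tr\ge0$ for $|\xi|\le x_1$, and the maximum point $\Xi(t)$ of $B(\cdot,t)$ satisfies $\Xi(0)=0$ and $c\le\dot\Xi\le1/c$;

\smallskip\noindent
(iv) $c\le\varrho_\e\le1/c$.
\end{lemma}

\begin{proof}
(i) Differentiating \eqref{eq:A} and using the maximum principle gives $|\p_\xi A_\e|+|\p_{\xi\xi}A_\e|\le Ct$ on a time interval independent of $\e$. Higher derivatives solve linear equations. Finally, $\p_tr_\e=\sigma(\e\p_{\xi\xi}r_\e+2\p_\xi A_\e\,\p_\xi r_\e)$ and $r_\e(\cdot,0)=R$.

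(ii), (iii) Choose $x_1$ so that $R'\ge R'(0)/2$ on $[-x_1,x_1]$, and then take $T$ and $\delta_0$ small. On this interval $\p_\xi A=\int_0^t\p_\xi r\ge0$, so $\p_tr=2\sigma\p_\xi A\,\p_\xi r\ge0$. Also $\dot\Xi=\p_\xi r/|\p_{\xi\xi}B|$.

(iv) By \eqref{as:phi}--\eqref{as:data}, $\varrho_\e(\cdot,0)$ lies between two positive constants. We conclude by (i) and the maximum principle in \eqref{eq:rho}.
\end{proof}

For a bounded Borel function $P(y,t)$ and $H\in C(\T)$, set
$$
\cV^s_P[H](y,t)=\sup_{\gamma(t)=y}\Big\{H(\gamma(s))-\int_s^t\Big[\frac{\dot\gamma^2}4+P(\gamma,t')\Big]dt'\Big\}.
$$
Let $\varrho_*\le\varrho^*$ be the half-relaxed limits \cite{Ba} of $\varrho_\e$.

\begin{lemma}\label{lm:LD}
Let $w_\e$ solve \eqref{eq:w} for $t>s$, with $\e\ln w_\e(\cdot,s)\to H$ uniformly. Then the half-relaxed limits of $\e\ln w_\e$ lie between $\cV^s_{\varrho^*}[H]$ and $\cV^s_{\varrho_*}[H]$. Likewise, if $u^0_\e\to u^0$ uniformly, those of $u_\e$ lie between the values of \eqref{eq:Lax} computed with $\varrho^*$ and with $\varrho_*$.
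\end{lemma}

\begin{proof}
If $\varrho_\e$ is replaced by a fixed continuous potential, locally uniform convergence to the Lax formula is the classical logarithmic asymptotics for linear parabolic equations \cite{Fr,ES}. Take continuous functions $P_k\uparrow\varrho_*$. For each $k$ we have $\varrho_\e\ge P_k-o(1)$ uniformly, so by comparison the upper limit is at most $\cV^s_{P_k}[H]$. The maximizing paths are bounded in $H^1$, so these values decrease to $\cV^s_{\varrho_*}[H]$. For the lower bound, take continuous $P_k\downarrow\varrho^*$ and use monotone convergence along each path. The argument for $u_\e$ is the same.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limiting problem}
\label{sec:limit}

\begin{proposition}\label{pr:limit}
Let $G_\e$ and $G$ be admissible, with $G_\e\to G$ in $C^2$. Along a subsequence, \eqref{eq:conv} holds, where $(u,\varrho)$ solves \eqref{eq:HJ} with $u^0=\phi+G$, and $\varrho=R(X)$ almost everywhere. Moreover, with $\cV=\cV^0_\varrho$ and for all $(y,t)$,
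\begin{equation}\label{eq:label}
\max_\xi\big\{B(\xi,t)+\cV[G(\cdot,\xi)](y,t)\big\}=0,\qquad \varrho(y,t)=r(\xi,t)\ \text{ for the smallest maximizer }\xi ,
\end{equation}
and all maximizers lie in $(-x_1,x_1)$.
\end{proposition}

\step{First step. Compactness.} Let $V_\e=\e\ln w_\e$. By comparison, $V_\e$ is $\delta_0$-Lipschitz in $\xi$, its oscillation in $\xi$ is at most $2\delta_0$, and for $s<t$
$$
V_\e(\cdot,\xi,t)=\e\ln\big(e^{\e(t-s)\p_{yy}}e^{V_\e(\cdot,\xi,s)/\e}\big)+O(t-s).
$$
In particular $V_\e$ is bounded. The first term on the right is bounded and has second derivative at least $-1/(2(t-s))$. Hence it is $C(t-s)^{-1/2}$-Lipschitz in $y$; for $s=0$ it is also $\delta_0$-Lipschitz. So $V_\e$ has a modulus of continuity in $y$ independent of $\e$, and the same formula then gives one in $t$.

Along a subsequence, $V_\e\to V$ locally uniformly. By \eqref{eq:rho}, Lemma~\ref{lm:est}(iv) and Laplace's method, $U=B+V$ satisfies $\max_\xi U=0$. By Lemma~\ref{lm:est}(ii), the maximizers lie in $(-x_1,x_1)$. Let $\underline\xi(y,t)$ and $\overline\xi(y,t)$ be the smallest and the largest one, and set
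$$
\varrho=r(\underline\xi,t),\qquad \overline\varrho=r(\overline\xi,t).
$$
The functions $\underline\xi,\varrho$ are lower semicontinuous, and $\overline\xi,\overline\varrho$ are upper semicontinuous.

\step{Second step. For $t>0$, $\varrho\le\varrho_*\le\varrho^*\le\overline\varrho$.} Let $(y_\e,t_\e)\to(y,t)$. Near this point the weight in \eqref{eq:rho} concentrates on the maximizers of $U(y,\cdot,t)$. By parabolic estimates, subsequences of $\varrho_\e(y_\e+\e y',t_\e+\e t')$ converge locally uniformly on $\R\times(-\infty,0]$ to solutions of
$$
\p_{t'}P-\p_{y'y'}P=(b-P)P,\qquad c\le P\le1/c,\qquad \varrho(y,t)\le b(y',t')\le\overline\varrho(y,t).
$$
Comparison with logistic equations started at times tending to $-\infty$ gives $\varrho(y,t)\le P\le\overline\varrho(y,t)$, which proves the claim. Lemma~\ref{lm:LD}, with a constant path, now yields
\begin{equation}\label{eq:rest}
U(y,\xi,t)\ge U(y,\xi,s)+\int_s^t\big[r(\xi,t')-\overline\varrho(y,t')\big]dt',\qquad s<t .
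\end{equation}

\step{Third step. Monotonicity.} We prove a spatial version of the pessimization principle (see \cite{CL}):
\begin{equation}\label{eq:mono}
\overline\xi(y_0,t_0)\le\underline\xi(y_0,t_1)\qquad\text{for }t_0<t_1 .
\end{equation}
First, $\overline\xi(y,\cdot)$ is nondecreasing. Indeed, let $\xi$ be its maximum on $[t_0,t_1]$ and $s$ the last time at which it is attained. If $s<t_1$, then \eqref{eq:rest} gives $U(y,\xi,t_1)>0$, which is impossible.

Next, let $-x_1<\xi_3<\xi_2<\xi_1=\overline\xi(y_0,t_0)$ and $s=(t_0+t_1)/2$. If $\overline\xi(y,s)<\xi_2$, the same holds at earlier times, and \eqref{eq:rest} gives
$$
0\ge U(y,\xi_1,t_0)+c(\xi_1-\xi_2)(s-t_0).
$$
By continuity this fails for $|y-y_0|\le\ell$ if $\ell$ is small. Hence $\max_{\xi_2\le\xi\le x_1}U(y,\xi,t)=0$ for $|y-y_0|\le\ell$ and $t\ge s$.

Finally, take $s'=t_1-h\ge s$. The two functions
$$
e^{B_\e(\xi_3,s')/\e}w_\e(y,\xi_3,t),\qquad \int_{\xi_2}^{x_1}e^{B_\e(\xi,s')/\e}w_\e(y,\xi,t)\,d\xi
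$$
both solve \eqref{eq:w}. At time $s'$ the first is at most $e^{o(1)/\e}$ everywhere, and the second is at least $e^{-o(1)/\e}$ for $|y-y_0|\le\ell$. Split the first one at time $s'$ into its parts inside and outside this interval. Bound the evolution of the inner part by the second function, and that of the outer part by the heat kernel. Since $U\le0$, we obtain
$$
U(y_0,\xi_3,t_1)\le\max\Big\{-c(\xi_2-\xi_3)h,\ \overline Rh-\frac{\ell^2}{4h}\Big\}<0
$$
for small $h$. As $\xi_3<\xi_1$ is arbitrary, \eqref{eq:mono} follows.

\step{Fourth step. Identification of the limit.} By \eqref{eq:mono} and Lemma~\ref{lm:est}(iii), $\overline\varrho(y,t)\le\varrho(y,t')$ for $t<t'$. So $\varrho$ is nondecreasing in $t$, $\overline\varrho$ is its upper semicontinuous envelope for $t<T$, and $\underline\xi=\overline\xi$ almost everywhere. By the second step, $\varrho_\e\to\varrho$ almost everywhere.

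Given a path $\gamma$ on $[0,t]$, the path $\gamma_h(s)=\gamma(\min(s+h,t))$ has no more kinetic energy, and
$$
\int_0^t\overline\varrho(\gamma_h,s)\,ds\le\int_0^t\varrho(\gamma,s)\,ds+Ch .
$$
Letting $h\to0$, we see that the Lax formulas computed with $\varrho$ and with $\overline\varrho$ coincide. By Lemma~\ref{lm:LD}, $V(\cdot,\xi,\cdot)=\cV[G(\cdot,\xi)]$, which gives \eqref{eq:label}. Also, $u_\e$ converges locally uniformly to the function \eqref{eq:Lax}, which is a viscosity solution by stability.

In \eqref{eq:Lax} the two paths interact only through $u^0$. Among trait paths starting from $\xi$ with a free endpoint, the maximum of $\int_0^t[R(\mathbf x)-\dot{\mathbf x}^2/4\sigma]$ is $A(\xi,t)$. Hence $\max_xu=\max_\xi U=0$. As $A$ is smooth, the optimal trait path is unique and solves $\dot{\mathbf x}=2\sigma\p_\xi A(\mathbf x,t-s)$. Along it $r(\mathbf x(s),t-s)$ is constant, so $R(\mathbf x(t))=r(\xi,t)$. Thus, wherever $\underline\xi=\overline\xi$, the function $u(y,\cdot,t)$ has a unique maximum point $X$, and $R(X)=\varrho$. Since $u_\e\le C-x^2/C$ by comparison, the convergence of $n_\e$ follows. This proves Proposition~\ref{pr:limit}.\qed

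\medskip
We denote by $\cL(G)$ the set of all multipliers $\varrho$ obtained in this way, for all sequences $\e\to0$ and all admissible $G_\e\to G$ in $C^2$. It is not empty. A diagonal argument and Proposition~\ref{pr:limit} give the following closure property, for admissible $G^{(l)}$ and $G$:
\begin{equation}\label{eq:closed}
\begin{gathered}
\text{if $G^{(l)}\to G$ in $C^2$ and $\varrho^{(l)}\in\cL(G^{(l)})$, then a subsequence of $\varrho^{(l)}$}\\
\text{converges in $L^1(\T\times(0,T))$ to an element of $\cL(G)$.}
\end{gathered}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-uniqueness}
\label{sec:nonu}

We rely on two propositions. The first reduces the limiting problem, for a class of data, to a recursion. The second provides an approximate orbit of this recursion that grows from an arbitrarily small size.

Consider times $0=t_{-1}<t_0<\dots<t_I\le T$, durations $\theta_j>0$ with $h_j:=t_j-\theta_j-t_{j-1}>0$, and profiles $G_0,\dots,G_I\in C^\infty(\T)$. Put $G_{-1}=0$. Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
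\begin{equation}\label{eq:G}
G(y,x)=\sum_{j=0}^I\lambda_j(x)\,(G_j-G_{j-1})(y),\qquad \lambda_j(x)=\Theta\Big(\frac{x-\Xi(t_j-\theta_j)}{\Xi(t_j)-\Xi(t_j-\theta_j)}\Big).
\end{equation}
By Lemma~\ref{lm:est}(iii), $|\lambda_j^{(k)}|\le C_k\theta_j^{-k}$. The $j$-th replacement takes place during $(t_j-\theta_j,t_j)$. For functions $H$ and $F=(F_i)$ of $y$, set
$$
\cT_j[H;F](y)=\max_{\gamma(t_j)=y}\Big\{H(\gamma(0))-\int_0^{t_j}\frac{\dot\gamma^2}4-\sum_{i<j}F_i(\gamma(t_i))\Big\}.
$$

\begin{proposition}[Replacements]\label{pr:repl}
There is $c_*>0$ with the following property. Suppose that $G$ in \eqref{eq:G} is admissible and that, for all $j$,
$$
\theta_j\le c_*h_j,\qquad\|G_j-G_{j-1}\|_\infty\le\theta_j^3,\qquad 3\sum_{i\le j}\Lip G_i\le Q_j .
$$
Then for every $\varrho\in\cL(G)$, the functions $F_j(y)=\int_{t_j-\theta_j}^{t_j}\varrho(y,t)\,dt$ satisfy
\begin{gather}
|F_j(y)-F_j(y')|\le C\Lip(G_j-G_{j-1})\,\big(|y-y'|+Q_j\big),\label{eq:Flip}\\
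\osc\big(F_j-\cT_j[G_j;F]\big)\le CQ_j^2\sum_{i\le j}(\theta_i/h_i)^{1/4}.\label{eq:Frec}
\end{gather}
\end{proposition}

The maxima defining $\cT_j[G_j;F]$ are attained, since each $F_i$ is bounded and lower semicontinuous.

For profiles that are linear in $y$, the recursion acts on perturbations $\varphi_i$, in a moving frame, through
$$
\cP_j(y)=\max_{\gamma(t_j)=y}\Big\{-\int_0^{t_j}\frac{(\dot\gamma-v_j)^2}4-\sum_{i<j}\varphi_i(\gamma(t_i))\Big\},
$$
where $v_j$ is a velocity. To a large number $L_q$ we associate
$$
\mu_q=2^{-L_q},\qquad m_q=\lfloor L_q^{2/5}\rfloor,\qquad N_q=m_q(m_q+1).
$$
Fix $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le\beta(0)=1$.

\begin{proposition}[Cascade]\label{pr:cascade}
Let $L_*$ be large enough and $L_0\ge L_*$. Put
$$
t_0=2^{-4N_0},\qquad\varphi_0(y)=-\mu_0\,\beta\Big(\frac y{L_0\sqrt{\mu_0}}\Big).
$$
There are numbers $L_0>\dots>L_{\bar q-1}\ge L_*>L_{\bar q}$ and, for $1\le j\le I$, increasing times $t_j>t_0$, velocities $v_j$ and compactly supported functions $\varphi_j$ on $\R$, with the following properties. The indices split into consecutive stages $\cS_0=\{0\},\cS_1,\dots,\cS_{\bar q}$, and for $0\le q<\bar q$:

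\smallskip\noindent
(i) $\cS_{q+1}$ has $N_q$ elements, $\displaystyle\max_{j\in\cS_{q+1}}\|\varphi_j\|_\infty=\mu_{q+1}$, and $2^{N_q-5m_q}\mu_q\le\mu_{q+1}\le2^{N_q+m_q}\mu_q$;

\smallskip\noindent
(ii) for $j\in\cS_{q+1}$,
$$
t_j-t_{j-1}\ge2^{-4N_q-m_q},\qquad t_j\le1/L_q,\qquad|v_j|\le2^{5N_q}\sqrt{\mu_q},\qquad\Lip\varphi_j\le1,
$$
and $\varphi_j(y)=0$ for $|y|\ge2^{6N_q}\sqrt{\mu_q}$;

\smallskip\noindent
(iii) for $j\in\cS_{q+1}$, $\|\varphi_j-\cP_j\|_\infty\le2^{-N_q/2}\mu_q$.
\end{proposition}

Here and in Section~\ref{sec:cascade}, all inequalities are meant for $L_*$ large enough, independently of $L_0$. We use repeatedly that powers of $L_q$ are negligible against $2^{m_q}$, and that $m_q\ll N_q\ll L_q$. By (i),
$$
0.9N_q\le L_q-L_{q+1}\le1.1N_q,\qquad 0\le N_q-N_{q+1}\le CL_q^{3/5}.
$$
Consequently,
\begin{equation}\label{eq:growth}
2^{aN_{q+1}}\sqrt{\mu_{q+1}}\ \ge\ 2^{0.44N_q}\cdot2^{aN_q}\sqrt{\mu_q}\qquad\text{for }0\le a\le6 ,
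\end{equation}
so that sums of such quantities over earlier stages are dominated by their last term.

\medskip\noindent{\bf Proof of Theorem~\ref{th:1}.}

\step{First step. The data.} Apply Proposition~\ref{pr:cascade} and let $|z|\le1/4$. Set $p_{-1}=p_0=0$ and $p_j=-v_j/2$ for $j\ge1$. Define
$$
G_0=\varphi_0(\cdot-z)\ \text{ (extended periodically)},\qquad G_j=p_j\chi\quad(j\ge1).
$$
For $j\in\cS_{q+1}$, and for $j=0$ with $q=0$, take
$$
\theta_j=2^{-70N_q},\qquad Q_j=2^{6N_q}\sqrt{\mu_q}.
$$
Then \eqref{eq:G} reads
\begin{equation}\label{eq:data}
G=g_{L_0}(x)\chi(y)+(\lambda_0-\lambda_1)(x)\,G_0(y),\qquad g_{L_0}=\sum_{j\ge1}(p_j-p_{j-1})\lambda_j .
\end{equation}
On the $j$-th replacement interval, the $C^k$ norm of $g_{L_0}$ is at most $C_k2^{(5+70k)N_q-L_q/2}$. Between these intervals $g_{L_0}$ is constant. Hence, for each $k$, $\|g_{L_0}\|_{C^k}$ is bounded uniformly in $L_0$, by a quantity that tends to $0$ as $L_*\to\infty$. The last term of $G$ has $C^2$ norm at most $CL_0^{-2}$.

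We fix $L_*$ so large that $G$ is admissible, that $t_I\le T$, and that the smallness required in Theorem~\ref{th:1} holds. By (ii) and \eqref{eq:growth}, Proposition~\ref{pr:repl} applies. Since $h_j\ge2^{-6N_q}$, we have $\sum_{i\le j}(\theta_i/h_i)^{1/4}\le2^{-15N_q}$. The right-hand side of \eqref{eq:Frec} is therefore at most $2^{-N_q}\mu_q$.

\step{Second step. Every limit follows the cascade.} Let $\varrho\in\cL(G)$. Set $p(t)=p_i$ for $t_i\le t<t_{i+1}$, let $Y(t)=2\int_0^tp$, and define
$$
\tilde F_j(y)=(p_j-p_{j-1})y+\varphi_j\big(y-z-Y(t_j)\big),\qquad y\in\R .
$$
For a path with $\gamma(t_j)=y$, integration by parts gives
$$
p_j\gamma(0)-\sum_{i<j}(p_i-p_{i-1})\gamma(t_i)=(p_j-p_{j-1})y-\int_0^{t_j}(p_j-p)\dot\gamma .
$$
Completing the square and changing $\gamma$ into $\gamma-z-Y$, we get for $j\ge1$
\begin{equation}\label{eq:gal}
\cT_j[p_jy;\tilde F](y)=(p_j-p_{j-1})y+\cP_j\big(y-z-Y(t_j)\big)+\text{const}.
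\end{equation}

We now localize. Consider a maximizing path for $\cT_j[G_j;F](y)$ or for $\cT_j[p_jy;\tilde F](y)$, and let $D=\max|\gamma-y|$. Compare it with the constant path. Using \eqref{eq:Flip} in the first case, and $\sum_{i<j}\|\varphi_i\|_\infty\le Q_j^2$ in the second, we find
$$
D^2\le\int\dot\gamma^2\le CQ_j(D+Q_j).
$$
Hence $D\le C_1Q_j$. Let
$$
J_j=\Big\{|y|\le1-C_1\sum_{i\le j}Q_i\Big\}\supset[-1/2,1/2],\qquad e_j=\osc_{J_j}\,(F_j-\tilde F_j).
$$
For $y\in J_j$ and $j\ge1$, both maximizing paths stay in $J_{j-1}$, where $G_j(y)=p_jy$. Thus the difference of the two maxima has oscillation at most $\sum_{i<j}e_i$ on $J_j$. With \eqref{eq:Frec}, \eqref{eq:gal} and Proposition~\ref{pr:cascade}(iii), this gives
$$
e_j\le\sum_{i<j}e_i+3\cdot2^{-N_q/2}\mu_q,\qquad j\in\cS_{q+1}.
$$
Also $e_0\le2^{-N_0/2}\mu_0$, because $\cT_0[G_0;F]$ differs from $G_0$ by at most $t_0(\Lip G_0)^2$.

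Let $E_q$ be the sum of the $e_j$ over the stages $0,\dots,q$. Then $E_{q+1}\le2^{N_q}(E_q+3\cdot2^{-N_q/2}\mu_q)$. By (i), the factor $2^{N_q}$ is almost compensated by the growth of $\mu_q$:
$$
\frac{E_{q+1}}{\mu_{q+1}}\le2^{5m_q}\Big(\frac{E_q}{\mu_q}+3\cdot2^{-N_q/2}\Big)\le4\sum_{l\le q}2^{5(m_l+\dots+m_q)-N_l/2}.
$$
Since $L_i-L_{i+1}\ge m_i^2/2$, we have $m_i\le4\int_{L_{i+1}}^{L_i}L^{-2/5}dL$. Hence $m_l+\dots+m_q\le7L_l^{3/5}$, whereas $N_l\sim L_l^{4/5}$. The $L_l$ are at least $L_*$ and are $1$-separated, so the sum is small. We conclude that
\begin{equation}\label{eq:shadow}
\osc_{[-1/2,1/2]}(F_j-\tilde F_j)\le\mu_{q+1}/10,\qquad j\in\cS_{q+1}.
\end{equation}

\step{Third step. Different positions give different limits.} Let $\varrho$ and $\varrho'$ be limits for the data \eqref{eq:data} with parameters $z$ and $z'$. We claim that, for $L_*\le L\le L_0$,
\begin{equation}\label{eq:sep}
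|z-z'|>3\cdot2^{-L/3}\quad\Longrightarrow\quad\|\varrho-\varrho'\|_{L^1(\T\times(0,1/L))}\ge\tfrac13\,2^{-2L}.
\end{equation}
Choose $q$ with $L_{q+1}<L\le L_q$, and $j\in\cS_{q+1}$ with $\|\varphi_j\|_\infty=\mu:=\mu_{q+1}>2^{-L}$. Then $t_j\le1/L$, and $\varphi_j$ vanishes for $|y|\ge2^{-L/3}$. By \eqref{eq:shadow} there is a constant $b$ such that, on $[-1/2,1/2]$,
$$
\Big|F_j-F_j'-\varphi_j\big(\cdot-z-Y(t_j)\big)+\varphi_j\big(\cdot-z'-Y(t_j)\big)-b\Big|\le\mu/10 .
$$
The two translates have disjoint supports, well inside this interval. So their difference takes both values $\mu$ and $-\mu$, and one of the numbers $b\pm\mu$ has modulus at least $\mu$. Since $\Lip\varphi_j\le1$, we get $|F_j-F_j'|\ge\mu/3$ on an interval of length $\mu$. This proves \eqref{eq:sep}.

\step{Fourth step. The limit $L_0\to\infty$.} The functions $g_{L_0}$ do not depend on $z$. They are bounded in every $C^k$, and their derivatives are supported in a fixed interval. Along a sequence $L_0\to\infty$ they converge in every $C^k$ to a function $g$ as in Theorem~\ref{th:1}. For every $z$, the data \eqref{eq:data} then converge to $g\chi$ in $C^2$.

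Choose one limit for each $L_0$ and each rational $z$. By \eqref{eq:closed} and a diagonal extraction, these converge in $L^1$, along a common sequence, to elements $\varrho^z\in\cL(g\chi)$. These satisfy \eqref{eq:sep} for all $L\ge L_*$. For irrational $z$, use \eqref{eq:closed} again to define $\varrho^z\in\cL(g\chi)$ as an $L^1$ limit of $\varrho^{z_l}$, with rational $z_l\to z$. Then \eqref{eq:sep} holds for all pairs $z,z'$.

Property (ii) is the definition of $\cL(g\chi)$, together with Proposition~\ref{pr:limit}. Property (i) follows from \eqref{eq:sep} with $L$ large, and from the fact that $u$ determines $\varrho=R(X)$ almost everywhere. Theorem~\ref{th:1} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates on the replacements}
\label{sec:repl}

We prove Proposition~\ref{pr:repl}. No uniqueness or regularity is available for $\varrho$, so the estimates must hold for every solution of \eqref{eq:label}. Optimal paths for $\cV[H]$ exist because $\varrho$ is lower semicontinuous.

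\step{First step. The position of the ancestor determines the fittest trait.} Fix $(y,t)$. Let $\xi$ be the smallest maximizer in \eqref{eq:label}, and let $\gamma$ be optimal for $\cV[G(\cdot,\xi)](y,t)$. Testing the other values of $\xi$ in \eqref{eq:label} with the same path, we see that $\xi$ maximizes the uniformly concave function $B(\cdot,t)+G(\gamma(0),\cdot)$.

If $t$ lies in none of the intervals $(t_i-\theta_i,t_i)$, then $\p_xG(\cdot,\Xi(t))=0$, so $\xi=\Xi(t)$. Hence $\varrho(\cdot,t)$ is constant. Taking $t=t_i$ in \eqref{eq:label}, we also see that
\begin{equation}\label{eq:flat}
\cV[G_i](\cdot,t_i)\ \text{ is constant}.
\end{equation}

If $t\in(t_i-\theta_i,t_i)$, the signs of the derivative at the endpoints show that $\Xi(t_i-\theta_i)\le\xi\le\Xi(t_i)$. Moreover,
$$
\p_\xi B(\xi,t)+\lambda_i'(\xi)\,\omega=0,\qquad\omega:=(G_i-G_{i-1})(\gamma(0)).
$$
Since $|\omega|\le\theta_i^3$, uniform concavity gives $|\xi-\Xi(t)|\le C\theta_i^2$. The function $\lambda^0(t)=\lambda_i(\Xi(t))$ increases from $0$ to $1$, and we obtain
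\begin{equation}\label{eq:lam}
|\lambda_i(\xi)-\lambda^0(t)|\le C\theta_i,\qquad\lambda_i'(\xi)\le C\big(\dot\lambda^0(t)+1\big)\le C/\theta_i .
\end{equation}
If $\xi'$, $\omega'$ correspond to another point $(y',t)$, uniform concavity also gives
\begin{equation}\label{eq:drho}
|\varrho(y,t)-\varrho(y',t)|\le C|\xi-\xi'|\le C\lambda_i'(\xi)\,|\omega-\omega'| .
\end{equation}

\step{Second step. Energy of optimal paths.} Fix $j$ and write $Q=Q_j$. Consider all paths that are optimal for $\cV[H](y,t)$, for some $y$, some $t\le t_j$ and some $H$ with $\Lip H\le Q$. The paths of the first step are among them when $t\le t_j$. Let $D$ be the supremum of $\max|\gamma-y|$ over these paths. It is finite because $\varrho$ is bounded. By \eqref{eq:drho}, during the $i$-th replacement, $i\le j$,
$$
|\varrho(y,t)-\varrho(y',t)|\le C\theta_i^{-1}\Lip(G_i-G_{i-1})\big(|y-y'|+2D\big).
$$
Comparing an optimal path with the constant one, we get $\int\dot\gamma^2\le CQD$. Hence $D^2\le CQD$, and
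\begin{equation}\label{eq:energy}
D\le CQ,\qquad\int\dot\gamma^2\le CQ^2 .
\end{equation}
This proves \eqref{eq:Flip}.

Now fix $i\le j$, and write $\theta=\theta_i$, $t^-=t_i-\theta$ and $\eta=(\theta/h_i)^{1/4}$. By \eqref{eq:energy}, optimal paths move by at most $\ell=CQ\sqrt\theta$ during $[t^-,t_i]$. On $[t_{i-1},t^-]$, where $\varrho$ does not depend on $y$, they are straight lines with speed at most $CQ/\sqrt{h_i}$. Varying the endpoint of this segment shows that $\cV[H](\cdot,t^-)$ is $\Lambda$-Lipschitz, with $\Lambda=CQ/\sqrt{h_i}$. Note that $\Lambda\ell\le CQ^2\eta^2$.

\step{Third step. Local oscillation of $\varrho$ during a replacement.} We claim that, for every $y_0$,
\begin{equation}\label{eq:oscrho}
\int_{t^-}^{t_i}\osc_{|y-y_0|\le\ell}\varrho(y,t)\,dt\le CQ^2\eta .
\end{equation}
For $-1\le\lambda\le2$ let $G^\lambda=(1-\lambda)G_{i-1}+\lambda G_i$, so that $\Lip G^\lambda\le Q$. For each $(y,t)$, the function
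$$
f_{y,t}(\lambda)=\cV[G^\lambda](y,t)
$$
is a maximum of affine functions of $\lambda$, and hence is convex. The number $\omega$ of the first step is a subgradient of $f_{y,t}$ at $\lambda_i(\xi)$.

Let $\psi=f_{y_0,t^-}$, and let $\psi'$ be its right derivative. The slopes of $\psi$ lie between values of $G_i-G_{i-1}$ at points within distance $D$ of $y_0$. Thus $\osc\psi'\le CQ^2$.

Let $|y-y_0|\le\ell$ and $t\in[t^-,t_i]$. The part after $t^-$ of a path that is optimal for one value of $\lambda$ can be used for any other value, and it starts within $2\ell$ of $y_0$. By dynamic programming,
$$
\osc_\lambda\,(f_{y,t}-\psi)\le4\Lambda\ell\le CQ^2\eta^2 .
$$
If $c_*$ is small, then $\eta<1/2$, and $|\lambda_i(\xi)-\lambda^0(t)|\le\eta$ by \eqref{eq:lam}. Bounding $\omega$ by the difference quotients of $f_{y,t}$ with step $\pm\eta$, we obtain
$$
\psi'\big(\lambda^0(t)-2\eta\big)-CQ^2\eta\le\omega\le\psi'\big(\lambda^0(t)+2\eta\big)+CQ^2\eta .
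$$
These bounds do not depend on $y$. By \eqref{eq:lam} and \eqref{eq:drho}, the left-hand side of \eqref{eq:oscrho} is at most
$$
C\int_0^1\big[\psi'(\lambda+2\eta)-\psi'(\lambda-2\eta)\big]d\lambda+CQ^2(\eta+\theta)\le CQ^2\eta ,
$$
as claimed.

\step{Fourth step. The recursion.} Let $\Lip H\le Q$. Using the constant path for the lower bound, and an optimal path with \eqref{eq:oscrho} for the upper bound, we get
$$
0\le\cV[H](y_0,t_i)-\cV[H](y_0,t^-)+F_i(y_0)\le\Lambda\ell+CQ^2\eta\le CQ^2\eta .
$$
Let $S_tf(y)=\max_{y'}\{f(y')-(y-y')^2/4t\}$. Then $\cV[H](\cdot,t^-)=S_{h_i}\cV[H](\cdot,t_{i-1})+\text{const}$. Applying $S_\theta$ changes this function by at most $\theta\Lambda^2\le CQ^2\eta$. Therefore
$$
\osc\Big(\cV[H](\cdot,t_i)-S_{t_i-t_{i-1}}\cV[H](\cdot,t_{i-1})+F_i\Big)\le CQ^2(\theta_i/h_i)^{1/4}.
$$
The maps $S_t$ do not increase the oscillation of a difference. We take $H=G_j$ and iterate over $i=0,\dots,j$. With \eqref{eq:flat} for $i=j$, this gives \eqref{eq:Frec}.\qed

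%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inverse cascade}
\label{sec:cascade}

We prove Proposition~\ref{pr:cascade}. Over very short times the recursion is linear, and we begin by showing that it can almost double a Fourier mode at each step.

\begin{lemma}\label{lm:amp}
Let $m\ge2$, $N=m(m+1)$ and $\nu^*=2^{m+1}$, and let $H_0:\{2,4,8,\dots,\nu^*\}\to\mathbb C$ be any function. There are $\nu_1,\dots,\nu_N$ in this set, and $0=a_0<a_1<\dots<a_N\le11m$ with $a_j-a_{j-1}\ge2^{-m}$, such that the numbers $\zeta_j$ defined by
\begin{equation}\label{eq:zeta}
\zeta_je^{\ii\nu_ja_j}=H_0(\nu_j)-\sum_{1\le l<j}\zeta_le^{\ii\nu_ja_l}
\end{equation}
satisfy $\max_j|\zeta_j|\ge2^{N-2m}|H_0(\nu^*)|/(2N)$.
\end{lemma}

\begin{proof}
Set $H_j(\nu)=H_0(\nu)-\sum_{l\le j}\zeta_le^{\ii\nu a_l}$. We use $m$ blocks of $m+1$ steps. Consider one block, let $H$ be the current function at its start, and number its steps $l=0,\dots,m$. Take the values $\nu^*,2,4,\dots,2^m$ in this order, at the times $a+b_l$ with $b_l=\pi(1-2^{-l})$.

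For $l'<l$, the number $2^l(b_l-b_{l'})$ is an odd multiple of $\pi$. So \eqref{eq:zeta} becomes
$$
\zeta_l=I_l+\sum_{l'<l}\zeta_{l'},\qquad I_0=H(\nu^*)e^{-\ii\nu^*a},\qquad I_l=H(2^l)e^{-\ii2^l(a+b_l)}\quad(l\ge1).
$$
Hence $\sum_l\zeta_l=\sum_l2^{m-l}I_l$. Since $\nu^*b_l\in2\pi\mathbb Z$, the value at $\nu^*$ after the block is
$$
H(\nu^*)-e^{\ii\nu^*a}\sum_{l=0}^m2^{m-l}I_l .
$$
This is a trigonometric polynomial in $a$ with mean $(1-2^m)H(\nu^*)$. We can therefore choose $a$, between $1$ and $1+2\pi$ after the previous time, so that its modulus is at least $2^{m-1}|H(\nu^*)|$. Each block lasts less than $11$. After $m$ blocks,
$$
2^{N-2m}|H_0(\nu^*)|\le|H_N(\nu^*)|\le|H_0(\nu^*)|+\sum_j|\zeta_j| ,
$$
and the lemma follows.
\end{proof}

\step{First step. The induction and the size of the supports.} Suppose that the stages $0,\dots,q$ have been built and satisfy (i)--(iii). If $L_q<L_*$ we stop. Otherwise we construct $\cS_{q+1}$, writing $L,\mu,m,N$ for $L_q,\mu_q,m_q,N_q$. We propagate two additional properties, both true for $q=0$.

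\smallskip\noindent
(H1) Some $\varphi_i$ with $i\in\cS_q$ takes a value at most $-\mu_q/L_q$.

\smallskip\noindent
(H2) The $\varphi_i$ with $i\in\cS_q$ are supported in a set $K_q$. Here $K_0=[-L_0\sqrt{\mu_0},L_0\sqrt{\mu_0}]$ and
$$
K_{l+1}=K_l+O_l+[-\ell_l,\ell_l],\qquad\ell_l=2^{2m_l}\sqrt{\mu_l},
$$
where $O_l$ consists of at most $L_l^2$ points of modulus at most $2^{5N_l}\sqrt{\mu_l}$.

\smallskip
Property (H2) makes the supports sparse. Expand $K_{l+1}$ as a sum of sets. By \eqref{eq:growth}, which is needed here only for indices below $l$, and since $12\times0.44>5$, all terms other than $O_{l-11},\dots,O_l$ add up to a subset of $[-2\ell_l,2\ell_l]$. Therefore
\begin{equation}\label{eq:cover}
K_{l+1}\text{ is covered by }L_l^{25}\text{ intervals of length }4\ell_l,\qquad\sup_{y\in K_{l+1}}|y|<2^{6N_l}\sqrt{\mu_l}.
\end{equation}

\step{Second step. Waiting.} Let $s=\max_{i\in\cS_q}t_i+L^{-2}$ and $M=\sum_{i\in\cS_q}\|\varphi_i\|_\infty\le L\mu$. For $v\in\R$, define
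$$
\Phi^v(y)=\max_{\gamma(s)=y}\Big\{-\int_0^s\frac{(\dot\gamma-v)^2}4-\sum_{i\in\cS_q}\varphi_i(\gamma(t_i))\Big\}.
$$
Then $|\Phi^v|\le M$, and maximizers satisfy $\int(\dot\gamma-v)^2\le8M$. They are straight during the last interval, of length $L^{-2}$, which gives
\begin{equation}\label{eq:Philip}
\Lip\Phi^v\le L\sqrt{2M}\le L^2\sqrt\mu .
\end{equation}
They also stay within $\sqrt{8M}$ of the line of velocity $v$ through $(y,s)$. Hence
\begin{equation}\label{eq:Phisupp}
\operatorname{supp}\Phi^v\subset K_q+\{v(s-t_i):i\in\cS_q\}+[-\sqrt{8M},\sqrt{8M}].
\end{equation}
By \eqref{eq:cover}, in which $4\ell_{q-1}\le\sqrt\mu$, or directly if $q=0$, this set has measure at most $L^{28}\sqrt\mu$.

\step{Third step. Choice of a velocity and of a frequency.} Put $\tau=2^{-4N}$. By (H1), there are $i_*\in\cS_q$ and $y_*$ with $\varphi_{i_*}(y_*)\le-\mu/L$. We choose $v^*$, with $|v^*|\le\sqrt\mu/\tau$, such that the line of velocity $v^*$ through $(y_*,t_{i_*})$ avoids $K_q$ at all the other times of $\cS_q$. For $q=0$, take $v^*=0$. For $q\ge1$, by (ii), \eqref{eq:cover} and \eqref{eq:growth}, the excluded velocities have measure at most
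$$
L\,|K_q|\,2^{4N_{q-1}+m_{q-1}}\le2^{4N_{q-1}+5m_{q-1}}\sqrt{\mu_{q-1}}<2^{4N}\sqrt\mu ,
$$
so the choice is possible. Using this line as a competitor gives $\max\Phi^{v^*}\ge\mu/L$.

The function $f(y)=\Phi^{v^*}(\sqrt\mu\,y)/\mu$ satisfies $1/L\le\|f\|_\infty\le L$ and $\Lip f\le L^2$, and its support has measure at most $L^{28}$. With $\hat f(k)=\int fe^{-\ii ky}dy$, it follows that
$$
\|f\|_2^2\ge L^{-6},\qquad\|\hat f\|_\infty\le L^{29},\qquad\|f'\|_2^2\le L^{32}.
$$
By Plancherel's theorem, the frequencies with $L^{-70}\le|k|\le L^{70}$ carry at least half of $\|\hat f\|_2^2$. So $|\hat f|\ge L^{-70}$ at one of them, which can be taken positive since $f$ is real. Scaling back, we find $k$ with
\begin{equation}\label{eq:freq}
k\ge L^{-70}/\sqrt\mu,\qquad\big|\widehat{\Phi^{v^*}}(k)\big|\ge L^{-70}\mu^{3/2}.
\end{equation}

\step{Fourth step. Amplification.} For $\nu\in\{2,4,\dots,\nu^*\}$, let
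$$
v(\nu)=v^*+\frac{\nu-\nu^*}{k\tau},\qquad\text{so that}\qquad\tau|v(\nu)|\le2^{3m/2}\sqrt\mu .
$$
Apply Lemma~\ref{lm:amp} to $H_0(\nu)=\widehat{\Phi^{v(\nu)}}(k)$. Numbering the elements of $\cS_{q+1}$ by $j=1,\dots,N$ for the rest of the proof, we define $t_j=s+\tau a_j$, $v_j=v(\nu_j)$ and
\begin{equation}\label{eq:phij}
\varphi_j(y)=\Phi^{v_j}\big(y-v_j(t_j-s)\big)-\sum_{1\le l<j}\varphi_l\big(y-v_j(t_j-t_l)\big).
\end{equation}
By induction on $j$ and \eqref{eq:Philip},
\begin{equation}\label{eq:upper}
\sum_{j=1}^N\|\varphi_j\|_\infty\le2^NM\le2^{N+m}\mu,\qquad\sup_v\Lip\Phi^v+\sum_{j=1}^N\Lip\varphi_j\le\Lambda:=2^NL^2\sqrt\mu\le1 .
\end{equation}
Each $\varphi_j$ is a combination of translates of the functions $\Phi^{v(\nu)}$, by distances at most $11m\,2^{3m/2}\sqrt\mu$. By \eqref{eq:Phisupp}, (H2) holds at stage $q+1$, with $O_q$ the set of the numbers $v(\nu)(s-t_i)$, $i\in\cS_q$. Each stage $l+1$ lasts at most $2L_l^{-2}$, and $L_l-L_{l+1}\ge L_l^{1/2}$ for $l<q$. Hence $t_j\le1/L$. With \eqref{eq:cover}, this proves (ii).

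Let $\kappa=kv^*\tau-\nu^*$, so that $kv_j(t_l-s)=(\nu_j+\kappa)a_l$. Taking Fourier transforms in \eqref{eq:phij}, we see that the numbers $\zeta_j=\hat\varphi_j(k)e^{\ii\kappa a_j}$ satisfy \eqref{eq:zeta}. Define $\mu_{q+1}=\max_j\|\varphi_j\|_\infty$. By Lemma~\ref{lm:amp}, \eqref{eq:freq} and \eqref{eq:cover},
$$
\mu_{q+1}\ge\frac{\max_j|\zeta_j|}{|K_{q+1}|}\ge\frac{2^{N-2m}L^{-70}\mu^{3/2}}{2N\cdot4L^{25}\,2^{2m}\sqrt\mu}\ge2^{N-5m}\mu .
$$
Together with \eqref{eq:upper}, this proves (i).

To check (H1), let $b=\max_j\max_y(-\varphi_j)\ge0$. By \eqref{eq:phij}, $\varphi_j\le M+Nb$, so $\mu_{q+1}\le M+Nb$. Since $M\le\mu_{q+1}/2$, we get $b\ge\mu_{q+1}/(2N)\ge\mu_{q+1}/L_{q+1}$.

\step{Fifth step. The defect.} Removing the stages before $q$ from the definition of $\cP_j$ changes it by at most $\sum_{l<q}L_l\mu_l\le2^{-0.8N}\mu$. By dynamic programming, what remains is
$$
\max_{\gamma(t_j)=y}\Big\{\Phi^{v_j}(\gamma(s))-\int_s^{t_j}\frac{(\dot\gamma-v_j)^2}4-\sum_{1\le l<j}\varphi_l(\gamma(t_l))\Big\}.
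$$
The line of velocity $v_j$ gives exactly $\varphi_j(y)$. A path that deviates from it by a distance $d$ gains at most $\Lambda d$, by \eqref{eq:upper}, and pays at least $d^2/(4(t_j-s))$. So the maximum exceeds $\varphi_j(y)$ by at most
$$
\Lambda^2(t_j-s)\le2^{2N}L^4\mu\cdot11m\,2^{-4N}\le2^{-N}\mu .
$$
This proves (iii). Since $L_q$ decreases by at least $1$ at each stage, the construction terminates, and Proposition~\ref{pr:cascade} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and perspectives}
\label{sec:conclusion}

When dispersal acts at the scale of geometric optics, the constrained Hamilton--Jacobi equation is a correct but incomplete description of the limit. The population still concentrates on one trait at almost every place and time, but that trait depends on information lost in the limit. The passage from uniqueness to convergence used in \cite{MP} therefore fails as soon as individuals move, even at a constant rate in a homogeneous environment. Neither concavity nor smoothness of the data restores it.

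The result has limits. The function $g$ is built for the purpose and is flat at $x=0$, and we do not know whether non-uniqueness occurs for analytic or for generic smooth data. The solutions we construct differ by an amount that is independent of $\e$, but small. The perturbations that select them tend to $0$ in $C^2$ and not in $C^3$, and the theorem does not describe the particular family with $u^0_\e=u^0$. Finally, it would be interesting to know whether small random perturbations select a probability law on the set of solutions.

\end{document}
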